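# Non-perturbative bounds on contacts and swelling of polymerized membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytic predictions for the size of self-avoiding polymerized membranes rest on Flory's argument, variational methods, or an expansion extrapolated to $\varepsilon=4$. Here we prove bounds directly for lattice membranes of internal dimension $D\ge2$ in $d>D$ dimensions, at every coupling and with any quadratic bending energy. For soft short-range self-avoidance, the mean contact probability at internal distance $\ell$ is at most $C\ell^{-d(D+1)/(d+1)}$, uniformly in the system size. This excludes a mixed dense globule. If the repulsion has a tail $|z|^{-\alpha}$ with $\alpha>D$, the size exponent satisfies $\nu\ge(D+1)/(\alpha+1)$. This beats dense packing for a range of integrable tails, including $3<\alpha<7/2$ for sheets in three dimensions. For charged membranes with $D<\alpha\le d-2$, Flory's exponent is a rigorous lower bound. We do not determine $\nu$. For a repulsion of strictly finite range, we bound the contacts but not the size.

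## 1 Introduction and outline

A polymerized membrane of internal size $L$ has an extension $R\sim L^\nu$ and fractal dimension $d_f=D/\nu$. Flory's argument gives $\nu=(D+2)/(d+2)$ [2]. The field theory reviewed by Wiese [1] is perturbatively renormalizable [3], and at two loops it predicts $d_f\approx2.4$ for $D=2$, $d=3$ [4]. However, its expansion parameter $\varepsilon=2D-d(2-D)/2$ equals 4 for every two-dimensional membrane, and the extrapolation has no error bound.

For a long-range repulsion $|z|^{-\alpha}$, non-renormalization and variational arguments predict $\nu=2D/\alpha$ in the swollen phase [1, 3, 5]. Simulations with short-range repulsion find flat sheets in $d=3$, even for very weak self-avoidance [7], and crumpled ones for $d\ge5$ [6].

Much less has been proved. Mueller and Neuman [8] bound the radius for $d\le D$ and leave $d>D$ open. (They interchange the letters $d$ and $D$.) Li and Mueller [9] treat the Coulomb polymer in $d=3$. Following Bolthausen [10], these works compare with a uniformly stretched Gaussian state. For $d>D$ and $\alpha>D$, that comparison shows that the energy is extensive, which gives only

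$$\nu\ge D/\min(\alpha,d).\tag{1.1}$$

For short-range repulsion this is the packing bound $d_f\le d$. It does not even show that distant contacts are rare. We know of no rigorous improvement for $2\le D<d$.

The difficulty is that nearby monomers contribute an extensive energy, which hides the distant contacts. We cancel this contribution by moving large pieces of the interacting membrane rigidly. Comparing a Gibbs measure with its translates in both directions is Pfister's method for the Mermin–Wagner theorem [11]. The new ingredients are the choice of the translations and the control of the contacts they create.

Section 2 states the results and Section 3 collects tools. Sections 4 and 5 prove the bounds on contacts and size. Section 6 treats charges and hard cores, and Section 7 discusses the exponents.

## 2 The model and the bounds

### 2.1 Definition of the model and observables

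Let $2\le D<d$, and let $\Lambda\subset\mathbb Z^D$ have $N$ sites. Monomer $x$ is at $r_x\in\mathbb R^d$, and we write $r_{xy}=r_x-r_y$. One monomer is fixed at the origin. Averages $\langle\cdot\rangle$ and probabilities refer to $Z^{-1}e^{-H}dr$, with

$$H=H_{\rm el}+Q,\qquad Q=\sum_{x,y\in\Lambda}V(r_{xy}).$$

The elastic energy is finite, non-negative and invariant under translations of $\mathbb R^d$, and $e^{-H_{\rm el}}$ is integrable. Its only further property is that, for some $K,k_0$ and all $r,g$,

$$H_{\rm el}(r+g)+H_{\rm el}(r-g)-2H_{\rm el}(r)\le2K\sum_{|x-y|\le k_0}|g_{xy}|^2.\tag{2.1}$$

This holds for Gaussian springs, for springs $(|r_{xy}|-1)^2$ with a rest length, and for a bending energy $\sum_x|\Delta r_x|^2$ of any strength. Perforated and triangular lattices are allowed.

The potential $V$ is even and belongs to one of two classes, with constants $a,A>0$.

* **Short range:** $0\le V(z)\le A(1+|z|)^{-p}$ for some $p>d$, and $V\ge a$ near $z=0$. We set $\beta=d$.
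* **Tail $\alpha>D$:** $a(1+|z|)^{-\alpha}\le V(z)\le A(1+|z|)^{-\alpha}$. We set $\beta=\min(\alpha,d)$, except that for $\alpha=d$ we take any $\beta\in(D,d)$.

The first class contains the Edwards model with a smeared $\delta$-interaction, the model of [8], and the soft-sphere potentials of [7].

The energy of contacts at internal distance at least $\ell$ is

$$Q_\ell=\sum_{|x-y|\ge\ell}V(r_{xy}).$$

An *$\ell$-pair* is a pair with $\ell\le|x-y|<2\ell$. We measure size by the diameter $R=\max|r_{xy}|$ and by the radius of gyration, $R_G^2=\sum_{x,y}|r_{xy}|^2/2N^2$. Constants $c,C>0$ depend only on $D,d,K,k_0,V,\beta$, and never on $\Lambda$ or $\ell$.

### 2.2 Statement of the bounds

**Theorem 1 (contacts).** For both classes, every $\Lambda$ and every $\ell\ge1$,

$$\langle e^{Q_\ell/2}\rangle\le\exp(CN\ell^{-\kappa}),\qquad\kappa=\frac{\beta-D}{\beta+1}.\tag{2.2}$$

In particular $\langle Q_\ell\rangle\le CN\ell^{-\kappa}$.

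In the next three theorems, $\Lambda$ is a cube of sufficiently large side $L$.

**Theorem 2 (swelling).** Let $V$ have a tail $\alpha>D$.

(a) With probability at least $1-e^{-L^{D-1}}$,
$$R\ge cL^{(D+1)/(\alpha+1)}.$$

(b) Let $C\le\ell\le L/2$. With probability at least $1-e^{-N\ell^{-\kappa}}$, at least half of the $\ell$-pairs satisfy
$$|r_{xy}|\ge c\,\ell^{(D+\kappa)/\alpha}.$$
Taking $\ell=L/2$ gives $R_G\ge cL^{(D+\kappa)/\alpha}$.

The exponent in (b) is $(D+1)/(\alpha+1)$ for $\alpha<d$, and $d(D+1)/((d+1)\alpha)$ for $\alpha>d$.

**Theorem 3 (charged membranes).** Let $V=b\,|\cdot|^{-\alpha}*\chi$, where $b>0$, $D<\alpha<d$, and $\chi$ is a smooth, even, compactly supported probability density. Put $\gamma=\min(2,d-\alpha)$.

(a) The bound (2.2) and Theorem 2(b) hold with $\kappa=\gamma(\alpha-D)/(\alpha+\gamma)$. The size exponent obtained is
$$\frac{D+\kappa}{\alpha}=\frac{D+\gamma}{\alpha+\gamma}.$$
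For $\alpha\le d-2$ this is Flory's value $\nu_F=(D+2)/(\alpha+2)$.

(b) Let $\alpha<d-2$, and let $M(\ell)^2$ be the mean of $\langle|r_{xy}|^2\rangle$ over $\ell$-pairs. For $B\ge1$, at most $CB^{\alpha+2}$ dyadic scales $\ell\le L/2$ satisfy $M(\ell)\le B\ell^{\nu_F}$. Thus the pure Flory law $M(\ell)\asymp\ell^{\nu_F}$ is impossible.

**Theorem 4 (hard cores).** Let $V$ take values in $[0,\infty]$, and omit the terms $x=y$ from $Q$. Suppose that $V\ge a(1+|z|)^{-\alpha}$ everywhere and that $V\le A|z|^{-\alpha}$ for large $|z|$, with $\alpha>D$. With probability at least $1-e^{-L^{D-1}}$,
$$R\ge cL^{(D+1)/(\alpha+2)}.$$

### 2.3 Strategy

Divide the membrane into blocks of side about $\ell$, joined by strips of width $w$. Translate neighbouring blocks relative to each other by random vectors of length about $w$. The energy inside each block is unchanged. The strips cost about $w/\ell$ per monomer. The old distant contacts are replaced by about $\ell^D/w^d$ new ones per monomer.

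The two costs balance at $w=\ell^{(D+1)/(d+1)}$. In equilibrium the old contacts cannot be worth much more than these costs. The main work is to control the strips without any information on the configuration.

## 3 Some useful tools

Let $G_t$ be the centred Gaussian density on $\mathbb R^d$ with covariance $t^2I$. Write $V_t=V*G_t$ and $V_0=V$.

**Lemma 1.** For both classes, all $t>0$ and all $r$,

$$V_t\le Ct^{-\beta},\qquad\sum_{x,y}V_t(r_{xy})\le CQ(r),\qquad V_\sigma\le2^dV_t\quad(t/2<\sigma\le t).\tag{3.1}$$

The proof is in the Appendix.

A *shift* is a random field $g:\Lambda\to\mathbb R^d$, independent of $r$, such that $g$ and $-g$ have the same law. We write $\mathbb E$ and $\mathbb P$ for this auxiliary randomness. The gain of a shift is

$$\mathcal G(r)=H(r)-\mathbb E\,H(r+g).$$

By (2.1) and the symmetry of $g$,

$$\mathbb E\,H_{\rm el}(r+g)-H_{\rm el}(r)\le K\sum_{|x-y|\le k_0}\mathbb E|g_{xy}|^2.\tag{3.2}$$

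**Lemma 2.** Every shift satisfies $\langle e^{\mathcal G}\rangle\le1$.

*Proof.* Subtracting a constant from $g$, we may assume that it vanishes at the fixed monomer. Jensen's inequality and translation invariance of Lebesgue measure give

$$Z\langle e^{\mathcal G}\rangle\le\int e^{-\mathbb EH(r+g)}dr\le\mathbb E\int e^{-H(r+g)}dr=Z.$$

The argument also applies when $H$ takes the value $+\infty$. ∎

From now on, $u_1,\dots,u_D$ are independent standard Gaussian vectors in $\mathbb R^d$.

**Lemma 3.** For $0\le\eta\le1$, we have $\langle e^{\eta Q}\rangle\le e^{C\eta N}$.

*Proof.* Take $g_x=\sum_ix_iu_i$. Since $\beta>D$, (3.1) gives

$$\mathbb EQ(r+g)=NV(0)+\sum_{x\ne y}V_{|x-y|}(r_{xy})\le CN.$$

With (3.2), we get $\mathcal G\ge Q-CN$. Lemma 2 proves the case $\eta=1$, and Jensen's inequality proves the others. ∎

**Lemma 4.** Suppose that, for some $\phi\in(0,1]$, a shift satisfies

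$$\mathcal G(r)\ge Q_\ell(r)-C_1\phi\,(N+Q(r))\quad\text{for all }r.\tag{3.3}$$

Then $\langle e^{Q_\ell/2}\rangle\le e^{C\phi N}$, where $C$ also depends on $C_1$.

*Proof.* If $C_1\phi>1$, use $Q_\ell\le Q$ and Lemma 3. Otherwise, the Cauchy–Schwarz inequality and Lemmas 2 and 3 give

$$\langle e^{Q_\ell/2}\rangle\le\langle e^{Q_\ell-C_1\phi Q}\rangle^{1/2}\langle e^{C_1\phi Q}\rangle^{1/2}\le e^{C\phi N}.\qquad∎$$

## 4 Proof of the contact bound

### 4.1 The staircase shift

Fix $\ell\ge1$ and $\phi\in(0,1]$. Put $\lambda=\ell/\sqrt D$ and $w=\phi\lambda$. Call the intervals $[k\lambda,k\lambda+w]$, $k\in\mathbb Z$, *ramps*. Let $h:\mathbb R\to\mathbb R$ be continuous, with slope one on the ramps and slope zero elsewhere.

Choose a uniformly random orthonormal frame $e_1,\dots,e_D$ of $\mathbb R^D$, and offsets $\tau_i$ uniform on $[0,\lambda)$. These are independent of each other and of the $u_i$. Define

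$$g_x=\sum_{i=1}^Du_i\,h(e_i\cdot x+\tau_i).\tag{4.1}$$

For $x\ne y$, set

$$m=|x-y|,\qquad m_i=|e_i\cdot(x-y)|,$$

$$\sigma_i=|h(e_i\cdot x+\tau_i)-h(e_i\cdot y+\tau_i)|,\qquad\sigma^2=\sum_i\sigma_i^2.$$

Given the frame and offsets, $g_{xy}$ is Gaussian with covariance $\sigma^2I$. Therefore

$$\mathbb E\,V(r_{xy}+g_{xy})=\mathbb E\,V_\sigma(r_{xy}).\tag{4.2}$$

**Lemma 5.**

(i) $\mathbb E\sigma^2\le\phi m^2$.

(ii) If $m\ge\ell$, then $\sigma\ge w\lfloor m/\ell\rfloor\ge c\phi m$.

(iii) If $0<t\le w/2$, then
$$\mathbb P(0<\sigma\le t)\le C\Big[\frac t\lambda+\phi\min\Big(1,\frac tm\Big)\Big].$$

*Proof.* Condition on the frame. Then $\sigma_i$ is the length of the part of an interval $I$ covered by ramps. This interval has length $m_i$, and its position is uniform modulo $\lambda$.

(i) We have $\sigma_i\le m_i$, and the conditional mean of $\sigma_i$ is $\phi m_i$. Sum over $i$.

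(ii) Some $m_i$ is at least $m/\sqrt D$. Its interval contains $\lfloor m/\ell\rfloor$ disjoint subintervals of length $\lambda$, and each contributes $w$.

(iii) If $0<\sigma\le t$, then $0<\sigma_i\le t$ for some $i$. So $I$ meets a ramp $J$ in a piece of positive length at most $t$. Since $t<w$, the interval $I$ does not contain $J$. Two cases remain.

* If $I\subset J$, then $m_i\le t$ and the left endpoint of $I$ lies in a ramp. This has conditional probability at most $\phi\,\mathbf 1_{m_i\le t}$.
* Otherwise, the left endpoint of $I$ is within $t$ of the right end of $J$, or the right endpoint of $I$ is within $t$ of the left end of $J$, in either case from inside $J$. This has conditional probability at most $2t/\lambda$.

Finally, a uniform unit vector $e_i$ satisfies $\mathbb P(m_i\le t)\le C\min(1,t/m)$. Sum over $i$. ∎

### 4.2 Energy of the shifted configuration

By Lemma 5(i) and (3.2), the elastic energy increases on average by at most $C\phi N$. We split the interaction (4.2) into four contributions.

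**(A) Pairs with $m\ge\ell$.** By Lemma 5(ii) and (3.1), they contribute at most

$$C\sum_{|x-y|\ge\ell}(\phi|x-y|)^{-\beta}\le CN\phi^{-\beta}\ell^{D-\beta}.$$

**(B) Pairs with $m<\ell$, on the event $\sigma>w/2$.** There are at most $CN\ell^D$ such pairs, and each contributes at most $Cw^{-\beta}$. This gives the same bound as in (A).

**(C) Pairs with $m<\ell$, on the event $\sigma=0$.** Their interaction is unchanged. Together with the diagonal terms they contribute at most $Q-Q_\ell$, with coefficient exactly one.

**(D) Pairs with $m<\ell$, on the event $0<\sigma\le w/2$.** Let $t_j=2^{-j}w$ for $j\ge1$. Decompose according to $t_j/2<\sigma\le t_j$. By (3.1) and Lemma 5(iii), the contribution is at most

$$C\sum_{j\ge1}\frac{t_j}\lambda\sum_{x\ne y}V_{t_j}(r_{xy})+C\phi\sum_{j\ge1}S(t_j),$$

where

$$S(t)=\sum_{x\ne y}\min\Big(1,\frac t{|x-y|}\Big)V_t(r_{xy}).$$

The first term is at most $C\phi Q$, by (3.1) and $\sum_jt_j=w$.

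For $t\le1$, we use $|x-y|\ge1$ to get $S(t)\le CtQ$. For $t>1$, put $\delta=(\beta-D)/(2D)$ and split the sum at $|x-y|=t^{1+\delta}$. The more distant pairs carry a factor at most $t^{-\delta}$. The closer pairs number at most $CNt^{D(1+\delta)}$, and each contributes at most $Ct^{-\beta}$. Hence

$$S(t)\le Ct^{-\delta}Q+CNt^{-(\beta-D)/2}.$$

Both bounds sum geometrically over the $t_j$, so $\sum_jS(t_j)\le C(N+Q)$. Thus (D) contributes at most $C\phi(N+Q)$.

Adding the elastic cost and the four contributions, we obtain for every configuration

$$\mathcal G\ge Q_\ell-C\phi(N+Q)-CN\phi^{-\beta}\ell^{D-\beta}.\tag{4.3}$$

Choose $\phi=\ell^{-(\beta-D)/(\beta+1)}$, so that $\phi^{-\beta}\ell^{D-\beta}=\phi$. Then (4.3) has the form (3.3), and Lemma 4 gives (2.2). The bound on $\langle Q_\ell\rangle$ follows from Jensen's inequality. This proves Theorem 1. ∎

## 5 Proof of the bounds on the size

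### 5.1 Internal distances

For $C\le\ell\le L/2$, the cube contains at least $cN\ell^D$ $\ell$-pairs. Let $\rho=\epsilon\ell^{(D+\kappa)/\alpha}$, with $\ell$ large enough that $\rho\ge1$. If at least half of the $\ell$-pairs have $|r_{xy}|<\rho$, then

$$Q_\ell\ge cN\ell^D\rho^{-\alpha}=c\,\epsilon^{-\alpha}N\ell^{-\kappa}.$$

By (2.2) and Markov's inequality, this has probability at most

$$\exp\big[(C-c\epsilon^{-\alpha})N\ell^{-\kappa}\big].$$

A sufficiently small fixed $\epsilon$ proves the first claim of Theorem 2(b). For $\ell=L/2$, the $\ell$-pairs form a positive fraction of all pairs, which gives the bound on $R_G$. ∎

### 5.2 The diameter

On a membrane of small diameter, we can separate distant blocks with certainty. This improves (A) and (B).

Take $\ell=L/2$ and $\phi=\ell^{-(\alpha-D)/(\alpha+1)}$, so that $w\asymp L^{(D+1)/(\alpha+1)}$. Let $\mathcal A=\{R\le\epsilon w\}$, with $\epsilon\le1/4$.

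Use the shift (4.1), but condition the $u_i$ on the event

$$\Big|\sum_ic_iu_i\Big|\ge|c|\quad\text{for all }c\in\mathbb R^D.$$

This event is invariant under $u\to-u$, and it has a fixed positive probability because $d>D$. Conditioning therefore multiplies the bounds on the elastic cost and on (D) by at most a constant. The bound on (C) is unchanged.

Now $|g_{xy}|\ge\sigma$. For $r\in\mathcal A$ and $\sigma>w/2$, it follows that

$$|r_{xy}+g_{xy}|\ge\sigma/2,\qquad V(r_{xy}+g_{xy})\le C\sigma^{-\alpha}.$$

So (A) and (B) hold with $\alpha$ in place of $\beta$, and they contribute at most $CN\phi^{-\alpha}\ell^{D-\alpha}=CN\phi$.

For $L$ large we have $\epsilon w\ge1$, and on $\mathcal A$,

$$Q_\ell\ge cN^2(\epsilon w)^{-\alpha}\ge c\,\epsilon^{-\alpha}N\phi.$$

Hence $\mathcal G\ge(c\epsilon^{-\alpha}-C)N\phi-C_1\phi Q$ on $\mathcal A$. For large $L$ we also have $C_1\phi\le1$. Lemmas 2 and 3 then give

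$$\operatorname{Prob}(\mathcal A)\le\langle\mathbf 1_{\mathcal A}e^{-C_1\phi Q}\rangle^{1/2}\langle e^{C_1\phi Q}\rangle^{1/2}\le\exp\big[(C-c\epsilon^{-\alpha})N\phi\big].$$

Choose $\epsilon$ small and use $N\phi\ge L^{D-1}$. This proves Theorem 2(a). ∎

## 6 Variants

### 6.1 Charged membranes

The potential of Theorem 3 has tail $\alpha$, so Section 3 applies. Here a suitable random displacement lowers every pair energy on average, and no blocks are needed.

If $\gamma=2$, set $T=1$. If $\gamma<2$, let $T$ be the positive stable variable with $\mathbb Ee^{-sT}=e^{-s^{\gamma/2}}$, independent of the $u_i$. All its negative moments are finite, and $\mathbb P(T>v)\le Cv^{-\gamma/2}$. Define $P_tV=\mathbb E\,V_{t\sqrt T}$. Then

$$P_tV\le Ct^{-\alpha},\qquad P_tV\le V.\tag{6.1}$$

The first bound follows from (3.1). The second is classical potential theory [13]:

* For $\gamma=2$, the function $|z|^{-\alpha}$ is superharmonic, because $\alpha\le d-2$.
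* For $\gamma=d-\alpha<2$, we have $|z|^{-\alpha}=c\int_0^\infty p_v(z)\,dv$, where $p_v$ is the isotropic $\gamma$-stable convolution semigroup. Applying $P_t$ removes an initial segment of this integral.

Convolution with $\chi$ preserves the inequality.

For $0<s\le1$, take the shift

$$g_x=s\sqrt T\,\mathbf 1_{s^2T\le1}\sum_ix_iu_i.$$

Both $\mathbb P(s^2T>1)$ and $\mathbb E[s^2T\,\mathbf 1_{s^2T\le1}]$ are at most $Cs^\gamma$. For $\gamma<2$, the second estimate follows by integrating the tail bound. The elastic cost is therefore at most $CNs^\gamma$, and

$$\mathbb EV(r_{xy}+g_{xy})\le P_{s|x-y|}V(r_{xy})+Cs^\gamma V(r_{xy}).$$

Use the first bound of (6.1) for $|x-y|\ge\ell$ and the second for $|x-y|<\ell$. This gives

$$\mathcal G\ge Q_\ell-Cs^\gamma(N+Q)-CNs^{-\alpha}\ell^{D-\alpha}.$$

With $s=\ell^{-(\alpha-D)/(\alpha+\gamma)}$, this is (3.3) for $\phi=s^\gamma$. Lemma 4 and the argument of Section 5.1 prove Theorem 3(a).

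For (b), we have $\gamma=2$ and $T=1$. Lemma 2, (3.2) and Jensen's inequality give

$$\sum_{x\ne y}\big\langle(V-V_{s|x-y|})(r_{xy})\big\rangle\le CNs^2.$$

All terms are non-negative. Divide by $s^2$ and let $s\to0$. Fatou's lemma yields

$$\sum_{x,y}|x-y|^2\,\langle-\Delta V(r_{xy})\rangle\le CN.$$

Since $\alpha<d-2$,

$$-\Delta V=b\alpha(d-2-\alpha)\,|\cdot|^{-\alpha-2}*\chi\ge c\,(1+|z|^2)^{-(\alpha+2)/2}.$$

The last expression is convex in $|z|^2$. Applying Jensen's inequality to the $\ell$-pairs of each dyadic scale gives

$$\sum_{\substack{\ell\text{ dyadic}\\C\le\ell\le L/2}}\frac{\ell^{D+2}}{(1+M(\ell)^2)^{(\alpha+2)/2}}\le C.$$

Each scale with $M(\ell)\le B\ell^{\nu_F}$ contributes at least $cB^{-\alpha-2}$. This proves (b). ∎

### 6.2 Hard cores

With hard cores, the strips of Section 4 could create forbidden overlaps. We use one sharp cut instead.

Divide the cube at $x_1=L/2$. Translate one half by $\pm B\rho\,e$, where $e$ is a fixed unit vector and the signs are equally likely. Suppose that $H(r)<\infty$ and $R\le\rho$, with $\rho$ large.

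Interactions within each half are unchanged. A pair from different halves has energy at least $a(2\rho)^{-\alpha}$ before the shift, and at most $A((B-1)\rho)^{-\alpha}$ afterwards. Fix $B\ge2$ so that the second quantity is at most half the first. Only $O(L^{D-1})$ pairs contribute to (3.2), so

$$\mathcal G\ge cL^{2D}\rho^{-\alpha}-C\rho^2L^{D-1}.$$

For $\rho=\epsilon L^{(D+1)/(\alpha+2)}$, the right side is $(c\epsilon^{-\alpha-2}-C)\rho^2L^{D-1}$. It exceeds $L^{D-1}$ for small $\epsilon$ and large $L$. Lemma 2 proves Theorem 4. ∎

## 7 Results and discussion

### 7.1 Short-range self-avoidance

Call two monomers in contact if $r_{xy}$ lies in a fixed neighbourhood of the origin on which $V\ge a$. On a cube, with $C\le\ell\le L/2$, Theorem 1 bounds the mean contact probability of $\ell$-pairs by

$$C\ell^{-D-\kappa}=C\big(\ell^{(D+1)/(d+1)}\big)^{-d}.\tag{7.1}$$

A dense globule in which distant monomers mix would give $\ell^{-D}$ at $\ell\sim L$. Such a phase is therefore excluded, however weak the repulsion.

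If the contact probability has the scaling form $\ell^{-\nu(d+\theta)}$, with a contact exponent $\theta$, then (7.1) requires

$$\nu(d+\theta)\ge\frac{d(D+1)}{d+1}.$$

For $D=2$, $d=3$, Flory's mixing assumption $\theta=0$ thus forces $\nu\ge3/4$. A compact phase could only exist with $\theta\ge3/8$.

### 7.2 Two-dimensional membranes

The table lists lower bounds on exponents for $D=2$.

| Interaction | Exponent of | From extensivity | Proved here |
|---|---|---|---|
| short range, $d=3$ | contact decay | $2$ | $9/4$ |
| short range, $d\ge3$ | contact decay | $2$ | $3d/(d+1)$ |
| tail $\alpha=3$, $d=3$ | $R$ | $2/3$ | $3/4$ |
| tail $d<\alpha<\frac{3d}2-1$ | $R$ | $2/d$ | $3/(\alpha+1)$ |
| tail $d<\alpha<\frac{3d^2}{2(d+1)}$ | $R_G$ | $2/d$ | $3d/((d+1)\alpha)$ |
| Coulomb, $d\ge5$ | $R_G$ | $2/(d-2)$ | $4/d$ |
| hard core, tail $d<\alpha<\frac{3d}2-2$ | $R$ | $2/d$ | $3/(\alpha+2)$ |

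In $d=3$, a sheet with tail $3\le\alpha<7/2$ has $d_f\le2(\alpha+1)/3<3$, with $d_f$ defined through the diameter. The amplitude of the tail may be arbitrarily small.

The field theory predicts that a tail is irrelevant when $2D/\alpha$ is below the short-range size exponent. With Flory's estimate for that exponent, the condition is $\alpha>d+2$. For $d\ge7$, the fourth and fifth rows include such tails. They therefore prove swelling for potentials expected to lie in the short-range universality class. Only this identification of the class is heuristic.

## 8 Conclusions

Distant contacts of a softly self-avoiding membrane decay as a power of their internal distance, at every coupling. A range of integrable repulsive tails swells the membrane by a power beyond dense packing. Both statements hold directly at $D=2$, including in $d=3$.

The bounds neither confirm the two-loop value of $\nu$ nor decide between a crumpled and a flat phase. For a repulsion of strictly finite range, they leave open a compact phase whose distant parts are separated by thin gaps. Inextensible tethers and impenetrable plaquettes are not covered.

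## Appendix: Proof of Lemma 1

The third inequality of (3.1) follows from $G_\sigma\le(t/\sigma)^dG_t$.

For the first inequality, a short-range potential satisfies $V_t\le\|V\|_1\|G_t\|_\infty\le Ct^{-d}$. This includes tails $\alpha>d$. If $\alpha\le d$, then $V\le A|z|^{-\beta}$ with $\beta<d$. The convolution of the radially decreasing functions $|z|^{-\beta}$ and $G_t$ is largest at the origin, where it equals $Ct^{-\beta}$.

For the second inequality, it suffices to show that

$$\sum_{x,y}V(r_{xy}+v)\le CQ(r)\quad\text{for every }v\in\mathbb R^d,\tag{A.1}$$

and then to average over $v$.

*Short range.* We use the cell decomposition familiar from superstability estimates [12]. Tile $\mathbb R^d$ by cubes $B_k$, $k\in\mathbb Z^d$, so small that $V(z-z')\ge a$ for $z,z'$ in the same cube. If $n_k$ monomers lie in $B_k$, then $Q\ge a\sum_kn_k^2$.

Let $b_j$ be the supremum of $V$ on $B_j-B_0+v$. The decay of $V$ gives $\sum_jb_j\le C$, uniformly in $v$. The left side of (A.1) is at most

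$$\sum_jb_j\sum_kn_{k+j}n_k\le C\sum_kn_k^2\le CQ.$$

*Tail $\alpha$.* The potential is bounded above and below by multiples of $W(z)=(1+|z|^2)^{-\alpha/2}$. This function is a positive mixture of Gaussians, so it is the Fourier transform of a finite positive measure $\omega$. Hence

$$\sum_{x,y}W(r_{xy}+v)=\int e^{ik\cdot v}\Big|\sum_xe^{ik\cdot r_x}\Big|^2\omega(dk)\le\sum_{x,y}W(r_{xy}),$$

which proves (A.1). ∎
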